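\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Kum}{\operatorname{Kum}_{2n}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
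\newcommand{\bI}{\mathbf I}
\newcommand{\fg}{\mathfrak g}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title[The generalised Kummer locus as a fine moduli space]{The logarithmic generalised Kummer locus\\ as a fine moduli space over $\ZZ[1/(n+1)]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kennedy-Hunt has compactified the locus of generalised Kummer varieties of principally polarised complex abelian surfaces, and has extended its family to a family of logarithmic irreducible holomorphic symplectic (IHS) varieties. In each dimension $2n\geq 4$ we construct this compactification and its family over $\ZZ[1/(n+1)]$, which is the largest possible base. Polarisations of type $(1,d)$ are included after also inverting $d$.

Over the same base we prove that the compactification is a fine moduli space for its fibres. They satisfy a Torelli theorem in families, and the family contains all of their marked deformations. The boundary fibres have the automorphisms which Kennedy-Hunt expected, and they are the only limits satisfying an intrinsic stability condition.
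\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

For an abelian surface $A$ and an integer $n\geq 2$, the \textit{generalised Kummer variety} $\Kum(A)$ is the fibre over $0$ of the summation map $A^{[n+1]}\to A$. Over $\mathbb C$ it is an IHS variety \cite{Be}. Kennedy-Hunt \cite{KH} applied this construction to the logarithmic abelian surfaces of Kajiwara, Kato and Nakayama. His main theorem provides a proper logarithmic Deligne--Mumford (DM) stack $\cK_{2n}$ over $\mathbb C$, which compactifies the locus coming from principally polarised surfaces and carries a family of logarithmic IHS varieties.

The stack $\cK_{2n}$ is defined as a quotient of a moduli space of logarithmic abelian surfaces. This leaves open whether it is a moduli space for the fibres of its family. Do distinct boundary points have distinct fibres? Do the fibres have further automorphisms, or further deformations? What singles out these limits? We answer these questions, and do so in every characteristic in which the family exists.

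\begin{maintheorem}\label{A}
Let $n\geq 2$ and $d\geq 1$. Over $\Lambda=\ZZ[1/d(n+1)]$, the locus of generalised Kummer varieties of $(1,d)$-polarised abelian surfaces has a compactification $\cK_{2n,d}$ which is a proper and logarithmically smooth logarithmic DM stack. It carries a family of logarithmic IHS varieties
$$\cU_{2n,d}\longrightarrow \cK_{2n,d}.$$
If a prime $p$ divides $n+1$, then this family does not extend to a family of logarithmic IHS varieties over any proper model of $\cK_{2n,d}\otimes\mathbb Q$ over $\ZZ_{(p)}$.
\end{maintheorem}

For $d=1$ the base change to $\mathbb C$ is $\cK_{2n}$, and our family has the same proper models as that of \cite{KH}. We abbreviate the family to $\cU\to\cK$.

\subsection{The moduli problem}
A logarithmic generalised Kummer variety is a sheaf on logarithmic schemes, and we study it through its \textit{models}, which are indexed by fans. Models are examples of \textit{good families}: proper, logarithmically smooth and saturated families of tame stacks (Definition~\ref{def:good}).

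A model $X$ carries two further structures. The first is the discriminant double cover $\wt X\to X$, branched along the Hilbert--Chow divisor $E$, with $\cO(E)=\delta^{2}$. The second is a logarithmic line bundle $H$ induced by the polarisation of the surface. We call a good family with a double cover and a logarithmic line bundle \textit{marked}.

\begin{maintheorem}\label{B}
Let $S$ be a Noetherian logarithmic scheme over $\Lambda$.
\begin{enumerate}[leftmargin=*]
\item \textbf{Torelli.} Let $x,x'\in\cK(S)$, and let $X,X'$ be models of $x^*\cU$ and $x'^*\cU$. Every isomorphism $X\to X'$ of marked families is induced by a unique isomorphism $x\to x'$.
\item \textbf{Completeness.} Let $X\to S$ be any marked good family. Suppose its fibre at a geometric point $s$ is a model of a fibre of $\cU$. Then over a neighbourhood of $s$ it is a model of $x^*\cU$, for a morphism $x$ to $\cK$ which is unique up to unique isomorphism.
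\item \textbf{Automorphisms.} Over a geometric logarithmic point, the isomorphisms between models of $\Kum(A)$ which preserve $E$ are exactly those induced by $A[n+1]\rtimes\operatorname{Aut}(A)$. Those which also preserve $H$ are those whose linear part preserves the polarisation.
\end{enumerate}
If $2$ is invertible on $S$, the double cover in the marking may be replaced by the line bundle $\delta$.
\end{maintheorem}

Parts (1) and (2) are the logarithmic form of the statement that $\cK$ is an open substack of the stack of marked families. With properness, this makes $\cK$ a modular compactification in the sense of \cite{Sm}. Part (3) confirms, on models, the expectation of \cite[Remark~6.2.3]{KH}. The last sentence extends to the boundary the description of $\cK$ as a Noether--Lefschetz locus.

\subsection{Describing points in the boundary}
Call a marked logarithmic IHS variety over a standard logarithmic point \textit{stable} if its logarithmic strata have trivial generic stabilisers, and a positive power of $H$ is represented by a line bundle $\cH$ such that:
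\begin{enumerate}[label=(\alph*)]
\item $\cH-\epsilon E$ is ample for all small $\epsilon>0$, where $E$ is the branch divisor;
\item every curve of $\cH$-degree zero lies in a single logarithmic stratum.
\end{enumerate}

\begin{maintheorem}\label{C}
After a Kummer extension, every fibre of $\cU$ over a standard logarithmic point has a stable model, and this model is a limit of smooth generalised Kummer varieties. Conversely, let $X'$ be a marked good family over a trait over $\Lambda$. Suppose its generic fibre is the generalised Kummer variety of a $(1,d)$-polarised abelian surface, and its special fibre is stable. Then after a finite extension of the trait, $X'$ is a model of a pullback of $\cU$.
\end{maintheorem}

We do not extend the family to the ambient four-dimensional moduli space of polarised varieties, and we do not treat the primes which divide $d$ but not $n+1$.

\subsection{Outline}
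Section~\ref{sec:prelim} proves a rigidity theorem for models of logarithmic abelian varieties. Section~\ref{sec:constr} constructs the family. Section~\ref{sec:torelli} proves Theorem~\ref{B} over Artinian bases, and Section~\ref{sec:locus} globalises it. Section~\ref{sec:limits} proves Theorem~\ref{C} and treats the primes dividing $n+1$. The symmetric group acts wildly in characteristic $p\leq n$, so we never average over it.

\subsection{Related literature}
The logarithmic generalised Kummer construction is due to Kennedy-Hunt \cite{KH}. Type~II degenerations were constructed earlier by Halle, Hulek and Zhang \cite{HHZ}. For smooth complex varieties, Theorem~\ref{B}(3) is due to Boissi\`ere, Nieper-Wi{\ss}kirchen and Sarti \cite{BNS}, and we follow them in lifting automorphisms to a Galois cover. Computing deformations on a blow-up of the diagonal goes back to Beauville \cite{Be} and Fantechi \cite{Fa}.

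Smooth generalised Kummer varieties in positive characteristic are studied by Fu and Li \cite{FL}, and Schr\"oer \cite{Schr} studies a singular example in characteristic two. Yang \cite{Ya} constructs uncompactified moduli of varieties of $\mathrm{K3}^{[n]}$-type in mixed characteristic, for $p>n+1$.

\subsection*{Notation}
Logarithmic structures are fine and saturated, bases are Noetherian, and \textit{locally} refers to the strict \'etale topology. Except in Section~\ref{sec:bad}, all bases lie over $\Lambda$. Differentials and tangent sheaves are logarithmic and relative. A \textit{standard logarithmic point} is a geometric point with $\ol M=\mathbb N$. A \textit{trait} is the spectrum of a complete discrete valuation ring with algebraically closed residue field, with its divisorial logarithmic structure.

Put $m=n+1$ and $W=\mathfrak S_m$. Let $Q=\ker(\ZZ^m\to\ZZ)$, with roots $\alpha_{ij}$, reflections $s_{ij}$ and standard form $C$ of determinant $m$. For a field $k$ over $\Lambda$ we have $k^m=k\oplus Q_k$. Hence $Q_k$ is faithful and self-dual, and Shapiro's lemma gives
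\begin{equation}\label{eq:rep}
Q_k^W=0,\qquad \operatorname{End}_W(Q_k)=k,\qquad H^1(W,Q_k)=0.
\end{equation}

\section{Preliminaries: models of logarithmic abelian varieties}\label{sec:prelim}

\subsection{Logarithmic IHS varieties in any characteristic}

\begin{definition}\label{def:good}
A \textit{good family} $X\to S$ is a proper, logarithmically smooth, vertical and saturated morphism from a tame stack \cite{AOV} with logarithmic structure, whose functor of points on logarithmic $S$-schemes is a sheaf of sets. A \textit{marking} consists of a strict, finite flat double cover $\wt X\to X$, \'etale at the generic points of fibres, and an $M_X^\gp$-torsor $H$. An isomorphism of marked families is an isomorphism of good families under which these data correspond locally on $S$.
\end{definition}

A good family is flat with reduced fibres. The stabiliser of a geometric point $x$ acts faithfully on $M_x$, so the locus where $X\to S$ is strict is an algebraic space. The next definition is the algebraic form of the one in \cite[Section~2.3]{KH}.

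\begin{definition}\label{def:IHS}
A good family over a standard logarithmic point is a \textit{logarithmic IHS variety} if:
\begin{enumerate}[leftmargin=*]
\item it is connected, and each finite Kummer \'etale cover splits after a Kummer extension of the point;
\item $H^0(\Omega^2)$ is spanned by a nowhere degenerate form;
\item after a Kummer extension of the point, some logarithmic modification has projective coarse space.
\end{enumerate}
A sheaf over $S$ is a \textit{family of logarithmic IHS varieties} if the following holds locally, after a logarithmic blow-up and a Kummer flat cover of $S$. It has a logarithmic modification which is a good family, and whose fibres over standard logarithmic points are logarithmic IHS varieties.
\end{definition}

We call the following depth estimate \textit{Hartogs' lemma}. Let $Z\to T$ be smooth, let $\mathcal E$ be a vector bundle on $Z$, and let $U\subset Z$ be open with complement of codimension at least $c$ in every fibre. Then $H^i(Z,\mathcal E)\to H^i(U,\mathcal E)$ is bijective for $i\leq c-2$ and injective for $i=c-1$.

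\subsection{Logarithmic abelian varieties}
We use the following results of Kajiwara, Kato and Nakayama.

\begin{proposition}\label{prop:KKN}
Let $A\to S$ be a logarithmic abelian variety.
\begin{enumerate}[leftmargin=*]
\item The diagonal of $A$ is finite, and there is an exact sequence $0\to G\to A\to\ol A\to0$ with $G$ semi-abelian. Locally there are lattices $\bX,\bY$ such that $\ol A$ is the quotient by $\bY$ of the sheaf attached to a convex cone in $\sigma\times\Hom(\bX,\mathbb R)$. Here $\sigma$ is the cone of a chart of $S$ \cite[Section~4]{KKN2}.
\item A $\bY$-stable fan supported on this cone, with finitely many orbits, defines a subsheaf $\ol P\subset\ol A$, logarithmically \'etale over $S$. Its preimage $P\subset A$ is an algebraic space with logarithmic structure, proper and vertical over $S$, and $\ol P=[P/G]$ \cite{KKN4}. If $A$ is polarised, then locally some such $P$ is projective \cite[Theorem~1.11]{KKN5}.
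\item Let $S$ be Artinian local with algebraically closed residue field. Then $G$ is an extension of an abelian scheme $J$ by a torus $\TT$ with character lattice $\bX$. Logarithmic abelian varieties are equivalent to pointwise polarisable logarithmic $1$-motifs $[\bY\to G_{\log}]$, and $A$ is the bounded part of $G_{\log}/\bY$ \cite[Sections~3--4]{KKN2}. In particular $\Hom(A,A')$ is torsion-free, and a homomorphism is determined by its restriction to the closed point.
\item Logarithmic abelian surfaces with a polarisation of type $(1,d)$ and level $m$ structure form a proper, logarithmically smooth logarithmic space $\cA$ over $\Lambda$, of relative dimension three \cite[Theorem~1.6]{KKN7}, \cite[Theorem~2.2.1]{KKNP}.
\end{enumerate}
\end{proposition}

We call $P$ a \textit{model} of $A$ if it is saturated over $S$. Its fibres are then reduced and connected, so $\cO_P$ pushes forward to $\cO_S$ universally. Since $P\to\ol P$ is a $G$-torsor, $T_P=\cO_P\otimes\Lie G$.

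In the setting of (3), write $\wh P$ for the preimage of $P$ in $G_{\log}$. Suppose a polarisation has the form $\lambda=\mu+\mu^\vee$, and let $L$ be the restriction to the diagonal of the $\mathbb G_m^{\log}$-biextension of $\mu$. The polarisation is determined by its components $\phi\colon\bY\to\bX$ and $\lambda_J$. By the construction of the biextension, $L|_{\wh P}$ comes from a line bundle on $J$ inducing $\lambda_J$, and $y\in\bY$ acts on it by an isomorphism of $\TT$-weight $\phi(y)$.

\begin{lemma}\label{lem:coh}
Let $P$ be a model of $A$ over a geometric logarithmic point $\Spec k$.
\begin{enumerate}[leftmargin=*]
\item The ring $H^*(P,\cO)$ has a natural filtration whose graded ring is the exterior algebra on $\Hom(\bY,k)\oplus H^1(J,\cO)$.
\item The torsor $L|_P$ determines $\lambda$.
\item If $\deg\lambda$ is invertible, contraction with $c_1(L)$ is an isomorphism $c\colon\Lie G\to H^1(P,\cO)$ which carries $\Lie\TT$ onto $\Hom(\bY,k)$.
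\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is essentially known, compare \cite{AN}. As $P$ is saturated, we may pull back to a standard logarithmic point without changing the underlying space. Then $\wh P$ is a union of complete toric variety bundles $D_\tau\to J$, indexed by the cells of a decomposition of $\Hom(\bX,\mathbb R)$ into lattice polytopes. The complex
$$0\to\cO_{\wh P}\to\prod_{\dim\tau=0}\cO_{D_\tau}\to\prod_{\dim\tau=1}\cO_{D_\tau}\to\cdots$$
is exact. Indeed, on the chart of a polytope its part of weight $\chi$ is the augmented cochain complex of the face where $\chi$ is minimal. Hence $H^*(\wh P,\cO)=H^*(J,\cO)$, and there is a multiplicative spectral sequence $H^i(\bY,H^j(J,\cO))\Rightarrow H^{i+j}(P,\cO)$. A class in $H^1(J,\cO)$ is a commutative extension of $J$ by $\mathbb G_a$, and $\bY\to J$ lifts to it. So these classes survive, and the spectral sequence degenerates.

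For (2), restriction to a free $G$-orbit recovers $\lambda_J$. The units on $\wh P$ are constant, so the $\TT$-linearisation of $L|_{\wh P}$ is unique up to a character. Its commutator with $\bY$ recovers $\phi$.

For (3), $c(v)$ is the class of $t_{\epsilon v}^*L\otimes L^{-1}$. By the description of $L$, the map $c$ respects the filtrations, and its graded pieces are $\pm\phi^\vee$ and $d\lambda_J$. Both are isomorphisms.
\end{proof}

\subsection{Rigidity}

\begin{proposition}\label{prop:rigid}
Let $S$ be Artinian local with algebraically closed residue field, let $A,A'$ be logarithmic abelian varieties, and let $P$ be a model of $A$. Let $U\subset P$ be open, with complement of codimension at least two in each fibre of $P\to\ol P$. Every $S$-morphism $f\colon U\to A'$ is the restriction of $u+t$, for a unique homomorphism $u\colon A\to A'$ and a unique $t\in A'(S)$.
\end{proposition}

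\begin{proof}
\textbf{Step I: $f$ extends to $P$.} The composite $U\to\ol{A'}$ is a section of an \'etale sheaf pulled back from $\ol P$. It descends to $\ol P$, because $U\to\ol P$ is smooth with non-empty connected fibres. So over a small smooth chart $T$ of $\ol P$, the map $f$ is a $T$-morphism from an open subset of $G_T$ to $G'_T$.

By Weil's theorem \cite[4.4, Theorem~1]{BLR} it extends over the normalisation $T^\nu$ of $T_{\rm red}$. As $U$ is dense in every fibre, this extension is constant on the fibres of $G_{T^\nu}\to G_T$. Thus $f$ extends continuously to $G_T$. Hartogs' lemma, applied over affine opens of $G'_T$, makes the extension a morphism and shows that it is unique.

\textbf{Step II: $f$ is equivariant.} Consider
$$\Phi\colon G\times P\to G',\qquad \Phi(g,x)=f(x+g)-f(x).$$
On the product of $P$ with an infinitesimal neighbourhood of $0\in G$, this map factors through an affine scheme. Since $H^0(P,\cO)=\cO_S$, it is independent of $x$ there. These subspaces are together schematically dense, so $\Phi(g,x)=u(g)$ everywhere. By the definition of $\Phi$, the map $u\colon G\to G'$ is a homomorphism. It induces $u\colon G_{\log}\to G'_{\log}$.

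\textbf{Step III: $h=f-u\colon\wh P\to G'_{\log}/\bY'$ is constant.} As $\wh P$ is connected, it suffices to treat the chart $\wh P_\kappa$ of a cone $\kappa$ which surjects onto the cone $\sigma$ of $S$. The map $h$ is $G$-invariant. The stack $\wh P_\kappa/G$ has one closed point and connected stabilisers, so its $\bY'$-torsors are trivial. Hence $h$ lifts to a $G$-invariant map to $G'_{\log}$. Equivalently, we have a $\TT$-invariant map from
$$U_\kappa=\Spec\bigl(\cO_S\otimes_{\ZZ[\sigma^\vee]}\ZZ[\kappa^\vee]\bigr).$$
The good quotient of $U_\kappa$ by $\TT$ is $S$, so the composite to $J'$ is constant. It remains to see that an invariant section of $M^\gp$ on $U_\kappa$ comes from $S$. Such a section is a monomial times a unit, and invariance makes the unit homogeneous. A homogeneous unit is an invertible monomial times a unit of $\cO_S$. So the section is a unit of $\cO_S$ times a monomial of weight zero, as required.

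Since $f$ is $\bY$-invariant and $h$ is constant, $u(\bY)\subset\bY'$. Thus $u$ defines a homomorphism $A\to A'$, and $f-u$ is a constant $t$. Uniqueness holds because $f$ determines $\Phi$.
\end{proof}

\section{The logarithmic generalised Kummer construction over $\Lambda$}\label{sec:constr}

In this section $A\to S$ is the logarithmic abelian surface given by a point of $\cA(S)$. Put $\fg=\Lie G$ and
$$B=A\otimes Q=\{(a_1,\dots,a_m)\in A^m:\textstyle\sum a_i=0\}.$$
The data attached to $B$ in Proposition~\ref{prop:KKN} carry a subscript $B$.

\subsection{Construction and models}
Let $T\to S$ be strictly local, let $Z\to T$ be strict and finite locally free of degree $m$, and let $Z\to A_T$ be a monomorphism of sheaves. Each connected component $Z_j$, of degree $m_j$, lies in the $G$-torsor $A_j$ over a section $\ol a_j\in\ol A(T)$. It defines a cycle in $\operatorname{Sym}^{m_j}(A_j)$. Adding these cycles defines the \textit{sum} of $Z$ in $A(T)$. If the sum is zero, then the $\ol a_j$, repeated $m_j$ times, form a point of $\ol B(T)$ up to $W$. We call it the \textit{tropical support} of $Z$.

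\begin{definition}
The sheaf $\Kum(A)$ parameterises such monomorphisms with sum zero. A model $P$ of $B$ is \textit{adapted} if its fan is $W$-stable and each tropical diagonal $\{\ol a_i=\ol a_j\}$ is a union of cones. The corresponding \textit{model} of $\Kum(A)$ is the subsheaf $X_P$ on which the tropical support lies in $\ol P$.
\end{definition}

The inclusion $X_P\to\Kum(A)$ is locally pulled back from $\ol P\to\ol B$, so it is a logarithmic modification.

\begin{lemma}\label{lem:exist}
Locally, after a logarithmic blow-up and a Kummer flat cover of $S$, every fan for $B$ has a refinement which defines a projective adapted model.
\end{lemma}

\begin{proof}
We argue as in \cite[Sections~3.3 and~4.3]{KH}. Start with a projective fan from Proposition~\ref{prop:KKN}(2). Choose a projective subdivision which refines the given fan and makes the tropical diagonals unions of cones, and intersect its $W$-translates. Toric weak semistable reduction \cite{AK} makes the result saturated after a base change of the stated kind. These steps involve only cone complexes, so they do not depend on the characteristic.
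\end{proof}

\begin{theorem}\label{thm:model}
Every model $X=X_P$ is a good family of relative dimension $2n$. There is a Hilbert--Chow morphism $X\to P/W$, for which $\det\cO_Z$ is relatively ample. In particular, the coarse space of $X$ is projective if $P$ is.
\end{theorem}

\begin{proof}
\textbf{Step I: charts.} As $P$ is adapted, $\{\ol a_i=\ol a_j\}$ is a strict open substack of $\ol P$. So the diagonal $\Delta_{ij}=\{a_i=a_j\}\subset P$ is strict, and smooth of codimension two over $\ol P$. It is closed because the diagonal of $A$ is finite.

Let $\bI$ be a partition of $\{1,\dots,m\}$ into blocks of sizes $m_j$. Let $\ol P_\bI\subset\ol P$ be the open substack on which the $\ol a_i$ are constant along each block. It carries one $G$-torsor $A_j$ for each block. Let $P_\bI\subset P$ be its preimage, with all diagonals joining different blocks removed. The $P_\bI$ cover $P$.

Over $\ol P_\bI$, consider the summation maps to $G$ from
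$$\prod A_j^{m_j},\qquad\prod\operatorname{Sym}^{m_j}(A_j),\qquad\prod\operatorname{Hilb}^{m_j}(A_j).$$
Translation by $g$ changes the sum by $mg$. So each map becomes a projection after the \'etale base change $[m]\colon G\to G$. Hence the second zero fibre is the quotient of the first by $\prod\mathfrak S_{m_j}$, and the third is smooth over $\ol P_\bI$ by Fogarty's theorem \cite{Fo}. Let $Y_\bI$ be the open image of $P_\bI$ in the second zero fibre, and $X_\bI$ its preimage in the third.

Disjoint union defines $X_\bI\to X$. Its fibre over $Z$ parameterises decompositions of $Z$ into open and closed pieces of degrees $m_j$, each mapping to a single section of $\ol A$. The last condition is strict open, since $P$ is adapted. Thus $X_\bI\to X$ is representable, strict and \'etale. Decomposing geometric fibres into connected components shows that these maps cover $X$. So $X$ is an algebraic stack with logarithmic structure which is locally smooth over $\ol P$. It is therefore logarithmically smooth, vertical and saturated over $S$.

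\textbf{Step II: properness.} Let $F\subset X\times_SP$ be the sheaf of pairs $(Z,b)$ in which $b$ is an ordering of the cycle of $Z$. Over $P_\bI$ it is $X_\bI\times_{Y_\bI}P_\bI$. Over $X_\bI$ it is a finite disjoint union of copies of the same space. Hence $F\to P$ is representable and proper, and $F\to X$ is finite and surjective. Thus $F$ is proper over $S$, and $X$ is of finite type and universally closed.

The map $F\times_XF\to F\times_SF$ of underlying spaces is finite, as its source is finite over $F$ and its target is separated over $F$. So $X$ has finite diagonal and is proper. The maps $X_\bI\to Y_\bI\to P/W$ glue, and $\det\cO_Z$ is relatively ample because it is so for $X_\bI\to Y_\bI$.

\textbf{Step III: tameness.} An element of $\bY_B\rtimes W$ which preserves a cone fixes an interior point. It therefore permutes coordinates $\ol a_i$ which agree at that point. They then agree on the whole cone, so the cone is fixed pointwise. Hence the stabiliser of $x\in X$ acts trivially on $\ol M_x$. It acts faithfully on $M_x$, so it is a finite subgroup scheme of a torus.
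\end{proof}

\begin{remark}
Over $\mathbb C$ the $X_\bI$ are the open subsets of relative Hilbert schemes used in \cite[Section~4.2]{KH}, so the two constructions have the same models. In characteristic $p\leq n$ a component of $Z$ can be a translate of $\mu_p\subset\TT$. This is why we allow tame stacks which are not DM.
\end{remark}

\subsection{The marking}
The discriminant algebra \cite{BG} assigns a rank two algebra to a finite locally free algebra $\mathcal R$ of rank at least two. It commutes with base change and has the same discriminant as $\mathcal R$. It is the orientation cover if $\mathcal R$ is \'etale, equals $\mathcal R$ in rank two, and is unchanged on replacing $\mathcal R$ by $\mathcal R\times\cO$. Applying it to $\cO_Z$ defines $\wt X\to X$. The branch divisor $E$ satisfies $\cO(E)=\delta^2$, where $\delta=(\det\cO_Z)^{-1}$.

Suppose first that $A$ is an abelian scheme. Choose locally a rigidified line bundle $\Theta$ inducing the polarisation, and let $H$ be the norm of $\Theta|_Z$. Since $Z$ has sum zero, $H$ is independent of $\Theta$. For the same reason it is invariant under $A[m]$, locally on $S$.

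On a logarithmically regular scheme, $M^\gp$-torsors are equivalent to line bundles on the locus of trivial logarithmic structure. Indeed $M^\gp$ is the direct image of $\cO^\times$ from that locus \cite{Ka}, and the local class groups are generated by boundary divisors. So $H$ extends uniquely whenever $S\to\cA$ is logarithmically smooth. In general, $S\to\cA$ factors locally as a strict map to such a base $S_1$, over which the fan extends, and we define $H$ by pullback. Factoring $S\to S_1\times_\cA S_2$ in the same way shows that the result is independent of $S_1$.

\subsection{Comparison with a blow-up}
Put $\Delta=\bigcup\Delta_{ij}$, $\wt V=P\setminus\Delta$ and $V=X\setminus E$. Then $\wt V\to V$ is a strict $W$-torsor. Let $P^*\subset P$ be the complement of the pairwise intersections of the diagonals. Let $X^*\subset X$ be the locus where $Z$ has at least $m-1$ points. In the fibres over $\ol P$, their complements have codimension at least four and two respectively.

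The universal subscheme over $\operatorname{Hilb}^2$ is the blow-up of the diagonal. Therefore the blow-up $\wt P$ of $P^*$ along $\Delta$, with exceptional divisor $D$, fits into Beauville's diagram
$$P^*\xleftarrow{\ b\ }\wt P\xrightarrow{\ q\ }X^*.$$
By the properties of the discriminant algebra, $q$ factors through a strict \'etale $\mathfrak A_m$-torsor $\wt P\to\wt X|_{X^*}$. We have $q^*E=2D$, $(q_*\cO)^W=\cO$ and $Rb_*\cO=\cO$. Hartogs' lemma now gives, for vector bundles $\mathcal E$ on $P$ and $\mathcal F$ on $X$,
\begin{equation}\label{eq:compare}
H^i(P,\mathcal E)=H^i(\wt P,b^*\mathcal E)\quad(i\leq2),\qquad H^1(X,\mathcal F)\hookrightarrow H^1_W(\wt P,q^*\mathcal F).
\end{equation}
Here $H_W^*$ is equivariant cohomology.

Let $\mathcal P$ be the biextension of the polarisation $\lambda$, and put $H_B=\bigotimes_{i<j}\mathcal P(a_i,a_j)^{-1}$. This torsor induces $\lambda\otimes C$, whose degree is invertible, so Lemma~\ref{lem:coh} applies to it. We have $q^*H\cong b^*H_B$. This is clear for abelian schemes, and follows in general from the uniqueness of extensions. Over a geometric point, Lemma~\ref{lem:coh}(3) gives an isomorphism of $W$-modules
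\begin{equation}\label{eq:c}
c\colon\fg\otimes Q\xrightarrow{\ \sim\ }H^1(P,\cO).
\end{equation}

\begin{lemma}\label{lem:H1}
Over a geometric logarithmic point, $H^1(X,\cO)=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:rep}, \eqref{eq:compare} and \eqref{eq:c}, this group embeds in $H^1_W(\wt P,\cO)=\Hom(W,k)$. A class pulled back from $X$ vanishes on the transposition fixing a point of $D$. It is therefore zero.
\end{proof}

\subsection{The fibres are logarithmic IHS varieties}

\begin{proposition}\label{prop:IHS}
The sheaf $\Kum(A)$ is a family of logarithmic IHS varieties. Every model over a standard logarithmic point is the special fibre of a model over a trait of characteristic zero.
\end{proposition}

\begin{proof}
Let $X$ be a model over a standard logarithmic point $\Spec k$. As $\cA$ is logarithmically smooth, $A$ lifts to a trait $\Spec R$, where $R$ is the ring of Witt vectors or $k[[\pi]]$. The same fan defines a lift $X_R$. This is normal, and its generic fibre is a smooth generalised Kummer variety in characteristic zero. By Lemma~\ref{lem:exist} and Theorem~\ref{thm:model}, it remains to check (1) and (2) of Definition~\ref{def:IHS}.

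The special fibre is connected. A finite Kummer \'etale cover of it becomes strict on its $r$th root stack, for some $r$. Form the $r$th root stack of $X_R$ and pull it back to $R[\pi^{1/r}]$, where $\pi$ is a uniformiser. The result is again a good family, with the same geometric generic fibre. The cover lifts to it by Grothendieck's existence theorem. After a finite extension it splits on the generic fibre \cite{Be}, and so everywhere by normality. Root constructions do not change the Kummer \'etale site, so (1) holds.

Let $\eta_G$ generate $\bigwedge^2\fg^\vee$ over $R$. Since $\det C=m$, the form $\eta_G\otimes C$ descends to a nowhere degenerate form on $V_R$. It extends to a symplectic form on the generic fibre \cite{Be}. The remaining locus has codimension two in $X_R$, so the form extends over it and stays nowhere degenerate.

Conversely let $\omega\in H^0(X,\Omega^2)$. By Hartogs' lemma it defines a constant $W$-invariant form on $P$. By \eqref{eq:rep} this is $\beta\otimes C$, for a bilinear form $\beta$ on $\fg$. Given $0\neq v\in\fg$, take a point of $D$ over $\Delta_{12}$ with normal direction $v$, and a tangent vector $w$ there on which $a_1-a_2$ has derivative $v$. Then $dq$ kills $w-s_{12}w$, while $db(w-s_{12}w)=v\otimes\alpha_{12}$. Hence
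$$0=q^*\omega(w-s_{12}w,w)=\beta(v,v).$$
So $\beta$ is a multiple of $\eta_G$, and (2) holds.
\end{proof}

Over $\mathbb C$, the topological form of (1) follows from the smoothing as in \cite[Section~4.4]{KH}.

\section{Isomorphisms and deformations of logarithmic generalised Kummer varieties}\label{sec:torelli}

In this section $S$ is Artinian local, with closed point $s$ and algebraically closed residue field $k$.

\subsection{The Torelli theorem}

\begin{theorem}\label{thm:torelli}
Let $X,X'$ be models of $\Kum(A)$ and $\Kum(A')$. Every isomorphism $f\colon X\to X'$ with $f(V)=V'$ is induced by $a\mapsto u(a)+t$, for a unique group isomorphism $u\colon A\to A'$ and a unique $t\in A'[m](S)$. If $f$ respects $H$ over $s$, then $u$ respects the polarisations.
\end{theorem}

\begin{proof}
\textbf{Step I: $f$ lifts to $\wt V$.} Let $\Gamma\to\wt V$ be the pullback of the $W$-torsor $\wt V'\to V'$. The tangent bundle of $\Gamma$ has two trivialisations, one from $P$ and one from $P'$. Comparing them gives a $W$-equivariant map
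$$\Gamma\to\mathcal I=\operatorname{Isom}(\fg\otimes Q,\fg'\otimes Q).$$
The group $W$ acts freely on $\mathcal I$, because $Q_k$ is faithful. So $\Gamma$ is pulled back along a map $\wt V\to\mathcal I/W$. The target is affine and $H^0(\wt V,\cO)=\cO_S$, so this map factors through $S$. Thus $\Gamma$ is trivial, and $f$ lifts to an isomorphism $\wt f\colon\wt V\to\wt V'$.

\textbf{Step II: identifying the lift.} Apply Proposition~\ref{prop:rigid} to $\wt f$ and its inverse. It gives $\wt f=u_B+t_B$, with $u_B\colon B\to B'$ an isomorphism. As $\wt V$ is connected, $\wt f$ is equivariant for an automorphism of $W$. The transpositions are the elements whose fixed subgroup in $G_B$ has codimension two. The automorphism therefore preserves them, and so it is inner.

After changing the lift we may assume that $\wt f$ commutes with $W$. Then $t_B=(t,\dots,t)$ with $mt=0$. Since $\Hom(A,A')$ is torsion-free,
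$$u_B\in\bigl(\Hom(A,A')\otimes\operatorname{End}Q\bigr)^W=\Hom(A,A').$$
Write $u$ for this isomorphism and $g=u+t$. The centre of $W$ is trivial, so the equivariant lift, and hence $g$, is unique. The map $\wt V\to\ol P$ is surjective, so a model is determined by $V$. Thus $g(X)=X'$.

\textbf{Step III: $f=g$.} Let $T$ be a strict localisation of a smooth chart of $X$, chosen to be smooth over a chart of $\ol P$. Let $\xi$ be the generic point of the fibre through its closed point. Then $\xi$ lies in $V$, the stalk of $\ol M$ at $\xi$ is the same as at the closed point, and $\cO_T\to\cO_{T,\xi}$ is injective by flatness. The two points of $X'(T)$ given by $f$ and $g$ agree over $\cO_{T,\xi}$. So they have the same tropical support, and are flat closed subschemes of the same disjoint union of $G$-torsors. Its Hilbert space is separated, so they are equal.

Finally suppose $f$ respects $H$ over $s$. Then $\wt f^*H_{B'}\cong H_B$ on $\wt V_s$. This isomorphism extends to $P_s$: its image modulo $\cO^\times$ descends to $\ol P_s$, and the remaining isomorphism of line bundles extends by Hartogs' lemma. By Lemma~\ref{lem:coh}(2), $u$ respects the polarisations over $s$, and hence over $S$.
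\end{proof}

\subsection{Deformations of marked models}

\begin{theorem}\label{thm:def}
Let $X$ be a model of $\Kum(A)$ over $s$. Every marked deformation of $X$ over $S$ is the model, with the same fan, attached to a unique lift of $A$ to $\cA(S)$.
\end{theorem}

The proof rests on a bound for the tangent space.

\begin{lemma}\label{lem:tangent}
The space of marked deformations of $X$ over $k[\epsilon]$ has dimension at most three.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:H1}, an extension of $H$ is unique if it exists. So we study deformations $(X_\epsilon,\wt X_\epsilon)$ of the pair.

The \'etale map $\wt P\to\wt X|_{X^*}$ lifts uniquely to $\wt P_\epsilon\to\wt X_\epsilon|_{X^*}$. A rank two algebra has the involution $z\mapsto\operatorname{tr}(z)-z$. So by \'etaleness the action of $W$ extends to $\wt P_\epsilon$. The local extensions of $b$ to maps $\wt P_\epsilon\to P^*$ form an equivariant torsor under $b^*T_P$. By \eqref{eq:rep}, \eqref{eq:compare} and \eqref{eq:c}, its class $\xi$ lies in
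$$H^1_W(\wt P,b^*T_P)=\bigl(H^1(P,\cO)\otimes\fg\otimes Q\bigr)^W\cong\fg\otimes\fg\otimes k\gamma,$$
where $\gamma\in Q_k\otimes Q_k$ is the inverse of $C$. This space has dimension four.

\textbf{Step I: the deformation is trivial if $\xi=0$.} In this case $b$ has an equivariant extension $b_\epsilon\colon\wt P_\epsilon\to P^*$. The fixed locus of the involution of $\wt X_\epsilon$ is a flat Cartier divisor. It pulls back to a deformation $D_\epsilon$ of $D$. The part of $D_\epsilon$ over $\Delta_{ij}$ is fixed pointwise by $s_{ij}$, so $b_\epsilon$ maps it into $\Delta_{ij}$. Thus the pullback of the ideal of $\Delta$ is contained in the ideal of $D_\epsilon$. The two agree modulo $\epsilon$, so they are equal by Nakayama's lemma.

Hence $b_\epsilon$ lifts to an equivariant retraction $\wt P_\epsilon\to\wt P$. So the class of $X_\epsilon$ vanishes in $H^1_W(\wt P,q^*T_X)$, and $X_\epsilon$ is trivial by \eqref{eq:compare}. The retraction also trivialises the double cover over $X^*$, and hence over $X$ by Hartogs' lemma.

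\textbf{Step II: extending $H$ is a non-trivial condition.} If $H$ extends to $X_\epsilon$, then $b^*H_B$ extends to $\wt P_\epsilon$. So $\xi\cup c_1(H_B)$ vanishes in $H^2(\wt P,\cO)=H^2(P,\cO)$. Choose a basis $e_1,e_2$ of $\fg$ compatible with $\Lie\TT$, and write $\gamma=\sum\gamma^{ab}q_a\otimes q_b$ in a basis of $Q$. For $\xi=e_1\otimes e_2\otimes\gamma$ the cup product is
$$\sum\gamma^{ab}\,c(e_1\otimes q_a)\cup c(e_2\otimes q_b).$$
Its leading term is non-zero by Lemma~\ref{lem:coh}(1). So the marked deformations lie in a hyperplane.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:def}]
Taking models defines a map from deformations of the point of $\cA$ to marked deformations of $X$. It is injective by Theorem~\ref{thm:torelli}. The first problem is unobstructed, with tangent space of dimension three. By Lemma~\ref{lem:tangent} the map is bijective on tangent spaces.

Both kinds of object glue over fibre products of Artinian rings. So the tangent spaces act compatibly and transitively on the lifts along a small extension \cite{Schl}. We now induct on the length of $S$. Choose any lift of the surface, and correct it by the tangent vector which carries its model to the given deformation.
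\end{proof}

\subsection{Removing the double cover}
Away from characteristic two, $\delta$ determines the double cover in families. This follows from the next vanishing statement.

\begin{proposition}\label{prop:NL}
If $2$ is invertible and $X$ is a model over $s$, then $H^0(X,\cO(E))=k$ and $H^1(X,\cO(E))=0$.
\end{proposition}

\begin{proof}
The first claim holds because $H^0(V,\cO)=k$. Since $\Hom(W,k)=0$, \eqref{eq:compare} embeds $H^1(X,\cO(E))$ in $H^1(\wt P,\cO(2D))^W$. Duality for $b$ identifies $H^1(\wt P,\cO(2D))$ with $\operatorname{Ext}^1_{P^*}(I_\Delta,\cO)$. With Hartogs' lemma we obtain an exact sequence
$$0\to H^1(P,\cO)\to H^1(\wt P,\cO(2D))\to\bigoplus_{i<j}H^0(\Delta_{ij},\det N_{\Delta_{ij}/P})\to H^2(P,\cO).$$
The first term has no invariants. The third is a sum of lines permuted transitively by $W$. It suffices to show that the last map is injective on invariants.

Each $\Delta_{ij}$ is a model of the direct factor $A\otimes\alpha_{ij}^\perp$ of $B$. By Lemma~\ref{lem:coh}(1), the restriction $H^*(P,\cO)\to H^*(\Delta_{ij},\cO)$ is a surjection of exterior algebras. Its kernel in degree one has dimension two. It is therefore the $(-1)$-eigenspace $c(\fg\otimes\alpha_{ij})$ of $s_{ij}$.

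The dualising sheaves of $P$ and $\Delta_{ij}$ are their logarithmic canonical sheaves, which are trivial. On the summand of $\Delta_{ij}$, our map is Serre dual to restriction in degree $2n-2$. Its image is thus the line $\bigwedge^2c(\fg\otimes\alpha_{ij})$. So a non-zero invariant maps to a non-zero multiple of
$$\sum_{i<j}c(e_1\otimes\alpha_{ij})\wedge c(e_2\otimes\alpha_{ij}).$$
This is non-zero because $\sum_{i<j}\alpha_{ij}\otimes\alpha_{ij}=m\gamma$.
\end{proof}

\section{The logarithmic generalised Kummer locus}\label{sec:locus}

\subsection{Constructing $\cK$}
We follow \cite[Section~6.2]{KH}. Let $\Gamma_0$ be the finite group of changes of level structure on $\cA$, and put $\Gamma=(\ZZ/m)^4\rtimes\Gamma_0$. This group acts on the universal surface, with the first factor acting by translations. We define
$$\cK=[\cA/\Gamma],\qquad\cU=[\Kum(A^{\rm univ})/\Gamma].$$
Locally, an isomorphism in $\cK$ is a pair $(u,t)$ consisting of a polarised isomorphism and an $m$-torsion point. These isomorphisms respect markings. The existence statements of Theorem~\ref{A} now follow from Proposition~\ref{prop:KKN}(4) and Proposition~\ref{prop:IHS}.

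\subsection{The modular property}

\begin{proof}[Proof of Theorem~\ref{B}]
Part (3) is contained in Theorem~\ref{thm:torelli}. That theorem also gives uniqueness in (1), since an element of $\Gamma$ is determined on geometric fibres. The remaining claims are therefore local on $S$.

Let $X\to S$ be a marked good family. Fix an identification of $X_s$ with a model of $\Kum(A_s)$, where $A_s\in\cA(s)$. As $\cA$ is logarithmically smooth, its restriction to strict $S$-schemes is a smooth algebraic space $S^+$ over $S$. Near the point $A_s$, the fan of $X_s$ defines a model $X^+\to S^+$.

Let $I\to S^+$ parameterise isomorphisms $X_{S^+}\to X^+$ of good families, and let $\wt I$ parameterise such isomorphisms together with a lift to the double covers. Both are algebraic spaces locally of finite presentation. Indeed, a strict morphism $X_{S^+}\to X^+$ is a section of
$$X_{S^+}\times_{\mathcal Log_{S^+}}X^+\to X_{S^+}.$$
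This map is representable and of finite presentation \cite{Ol}. Its Weil restriction along the proper flat map $X_{S^+}\to S^+$ is algebraic \cite[Theorem~1.3]{HR}.

Our identification is a point $i$ of $I$. Over any Artinian thickening of $s$ in $S$, it has a lift by Theorem~\ref{thm:def}, and the lift is unique by Theorem~\ref{thm:torelli}. So $I\to S$ is \'etale at $i$. The same holds for $\wt I$, since a generically \'etale double cover has no infinitesimal automorphisms.

For (2), a local section of $\wt I$ identifies $(X,\wt X)$ with a model and its double cover. We compare the two torsors $H$. Their quotient is trivial on $X_s$. A trivialisation gives a section of the associated $\ol M^\gp$-torsor, which spreads out by proper base change. This section defines a line bundle which is trivial on $X_s$. By Lemma~\ref{lem:H1} it is trivial near $s$, which proves existence in (2).

For (1), use Theorem~\ref{thm:torelli} to lift $x$ and $x'$ to $\cA$ so that they agree at $s$ and the given isomorphism $f$ is the identity there. Then $(x,\operatorname{id})$ and $(x',f)$ are sections of $I\to S$ through $i$. They agree near $s$, which proves (1). Uniqueness in (2) follows.

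Finally let $2$ be invertible, and suppose only that $\delta$ extends over $X$. By Proposition~\ref{prop:NL}, the direct image of $\delta^2$ is invertible near $s$ and commutes with base change. A generator defines a double cover extending $\wt X_s$, which is unique locally on $S$.
\end{proof}

\section{One-parameter degenerations}\label{sec:limits}

Throughout, $\Spec R$ is a trait with fraction field $K$. Suppose a good family over $R$ has $h^0(\Omega^2)=1$ on its generic fibre, and its special fibre is a logarithmic IHS variety. Then a generator of $H^0(\Omega^2)$ is non-zero on the special fibre, and so is nowhere degenerate. In particular the logarithmic canonical bundle is trivial.

\subsection{Stable limits}
Let $A\in\cA(R)$. Each $x\in\Hom(\bX_B,\mathbb R)$ defines a monomial valuation $v_x$ of $K(B)$. We recall two facts.

The first is Mumford's construction \cite[Chapters~III and~VI]{FC}, \cite[Section~4]{Gu}. A section $\theta$ of $H_B^r$ on $B_K$ is a theta function, and $x\mapsto v_x(\theta)/r$ is concave and quasi-periodic. Let $\psi$ be a rational piecewise linear concave function with the same quasi-periodicity, and let $P$ be defined by its domains of linearity. Then $H_B$ extends to an ample $\mathbb Q$-line bundle on $P$, whose sections of degree $r$ are the $\theta$ with $v_x(\theta)\geq r\psi(x)$ for all $x$.

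The second concerns a good family over $R$ with trivial logarithmic canonical bundle. The valuations which are monomial along its strata are exactly those minimising the weight of the volume form \cite{MN,BM}. They therefore depend only on the generic fibre. The proof is a computation of log discrepancies. It applies to tame stacks, since taking a root of a boundary divisor does not change the logarithmic canonical bundle.

\begin{proof}[Proof of Theorem~\ref{C}]
Lift the given fibre to a trait, as in Proposition~\ref{prop:IHS}. After a Kummer extension, choose a $W$-invariant $\psi$ whose model $P$ is adapted. A power of its ample bundle descends to $P/W$. Let $\cH$ be its pullback to $X_P$. Conditions (a) and (b) follow from Theorem~\ref{thm:model}, as each fibre of $X_P\to P/W$ lies in a stratum.

The generic point of the stratum of a cone $\kappa$ lies in $V$. The corresponding stratum of $P$ is a torsor under $G_B/\TT_\kappa$, where $\TT_\kappa$ is the subtorus defined by $\kappa$. An element $w\in W$ acting trivially on it fixes $\TT_\kappa$, by Step~III of Theorem~\ref{thm:model}. So $(w-1)^2=0$ on $Q$, and $w=1$. Thus $X_P$ is stable. The same step shows that $\ol M$ has no monodromy along strata.

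We turn to the converse. After a finite extension, the surface extends to $A\in\cA(R)$ and $\Kum(A)$ has a model. By the second fact, the monomial valuations of $X'$ are the restrictions of the $v_x$. The line bundle in the definition of stability extends to $\cH'$ on $X'$, by the proper base change argument used in the proof of Theorem~\ref{B}. We rescale it to a $\mathbb Q$-line bundle extending $H$. Write $E'$ for the branch divisor.

\textbf{Step I: constructing $P$.} Let $\mathcal V$ be the set of $x$ for which $v_x$ defines a component of the special fibre of $X'$. It is stable under $\bY_B\rtimes W$, and consists of lattice points because that fibre is reduced. There are quasi-periodic numbers $\psi_0(x)$ such that, for divisible $r$,
$$H^0(X',\cH'^r)=\{\theta\in H^0(B_K,H_B^r)^W: v_x(\theta)\geq r\psi_0(x)\text{ for }x\in\mathcal V\}.$$
Let $\psi$ be the least concave function with $\psi\geq\psi_0$ on $\mathcal V$. Its cells have vertices in $\mathcal V$, so it defines a $W$-stable model $P$ of $B$. By concavity, the inequalities above hold on $\mathcal V$ if and only if $v_x(\theta)\geq r\psi(x)$ everywhere. Hence the section ring of $\cH'$ is finitely generated, and its $\operatorname{Proj}$ is $P/W$.

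\textbf{Step II: $X'$ maps to $P/W$.} Let $\mathfrak b_r$ be the base ideal of $\cH'^r$. For divisible $r$, finite generation gives $\mathfrak b_{rj}=\mathfrak b_r^j$. Since $\cH'-\epsilon E'$ is ample, every valuation $v$ satisfies $v(\mathfrak b_r)\leq r\epsilon\,v(E')$. Letting $\epsilon$ tend to zero shows that $\mathfrak b_r$ is trivial. We obtain a birational morphism $\rho\colon X'\to P/W$. Its fibres are connected, so by (b) each lies in one stratum.

\textbf{Step III: $P$ is adapted.} Let $\kappa$ be a cell, let $O\subset P$ be its stratum, and let $Y_\kappa\subset P/W$ be the closure of the image of $O$. Take a very general $x\in\kappa$. The centre of $v_x$ on $X'$ is the closure of a stratum $O'$, and it surjects onto $Y_\kappa$. The rational rank of $v_x$ is $\dim\kappa+1$, so Abhyankar's inequality gives $\dim O'\leq\dim O$. Every fibre over $Y_\kappa$ meets $\ol{O'}$, and hence is contained in it. Therefore
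\begin{equation}\label{eq:dim}
\rho^{-1}(Y_\kappa)\text{ is irreducible of dimension }\dim O=2n-\dim\kappa.
\end{equation}

Suppose the tropical diagonal $\{\ol a_i=\ol a_j\}$ meets the interior of $\kappa$ without containing $\kappa$. Then the closure of $\{a_i=a_j\}\subset B_K$ meets $O$. This closure is stable under the kernel of $a_i-a_j\colon G_B\to G$, and $a_i-a_j$ is non-zero on $\TT_\kappa$. So it meets $O$ in codimension at most one. By semicontinuity, the fibres of $\rho$ over this locus have positive dimension. This contradicts \eqref{eq:dim}. So $P$ is adapted, and we put $X=X_P$.

\textbf{Step IV: $X'\cong X$.} By \eqref{eq:dim}, every point of $\mathcal V$ is a vertex. So $X$ and $X'$ are isomorphic in codimension one, and the ample classes $\cH-\epsilon E$ and $\cH'-\epsilon E'$ correspond. Hence they have the same coarse space $X^c$, with the same strata. Both stacks agree with $X^c$ at the generic points of strata. In particular, $\ol M$ has no monodromy along the strata of $X'$ either.

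Work strictly locally at a point of $X^c$. For both stacks, the stalk of $\ol M^\gp$ is the group $\Phi$ of boundary Weil divisors which are Cartier at the generic point of the stratum. The stabilisers act trivially on $\ol M$ and faithfully on $M$. So the torus torsor defined by the line bundles $\cO(\varphi)$, $\varphi\in\Phi$, is an algebraic space, and by tameness it is affine over $X^c$. Thus both stacks equal
$$\Bigl[\Spec\bigoplus_{\varphi\in\Phi}\cO_{X^c}(\varphi)\Big/\Hom(\Phi,\mathbb G_m)\Bigr].$$
These isomorphisms are the identity on the generic fibre, so they glue. The double covers are normal, and $H$ extends uniquely from the generic fibre. So the markings agree.
\end{proof}

\subsection{Primes dividing $n+1$}\label{sec:bad}
The last sentence of Theorem~\ref{A} follows from the next proposition. One applies the valuative criterion to a product of two elliptic curves with good ordinary reduction.

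\begin{proposition}
Let $p$ divide $m$, and let $R$ have characteristic zero and residue field $k=\ol{\mathbb F}_p$. Let $A\to\Spec R$ be an abelian surface with ordinary special fibre $A_0$. There is no good family $X'$ over $R$ with generic fibre $\Kum(A_K)$ whose special fibre is a logarithmic IHS variety.
\end{proposition}

\begin{proof}
Let $v$ be the valuation of $K(B)^W$ defined by the special fibre $B_0$. As $W$ acts faithfully on $B_0$, the valuation $v$ is unramified in $K(B)$ and has residue field $k(B_0)^W$.

\textbf{Step I: $B_0/W$ is not uniruled.} Otherwise $A_0^{[m]}$ is uniruled, since $A_0\times B_0/W$ dominates it. Its zero-cycles are then rationally supported on a divisor. By decomposition of the diagonal \cite{BS}, all Frobenius eigenvalues on its middle cohomology are divisible by $p$. But the middle cohomology contains $\operatorname{Sym}^mH^2(A_0)$, which has a $p$-adic unit eigenvalue because $A_0$ is ordinary.

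\textbf{Step II: $v$ defines a component of the special fibre of $X'$.} We use the argument of Zariski and Abhyankar, see \cite[Lemma~2.45]{KM}. First make $X'$ regular by a logarithmic blow-up. The new divisors are generically torus torsors, and so are uniruled. Then repeatedly blow up the centre of $v$, near its generic point, while it has codimension at least two.

Suppose a $v$-unit $h$ is not regular at the centre, and let $\mathfrak d$ be its ideal of denominators. Both $\mathfrak d$ and $h\mathfrak d$ vanish on the centre, so the blow-up decreases $v(\mathfrak d)$. After finitely many steps, lifts of generators of the residue field are all regular, and the centre is a divisor. Every divisor which we have introduced is uniruled. By Step~I the centre was already a divisor on $X'$.

\textbf{Step III: conclusion.} The symplectic form of $X'$ pulls back to a $W$-invariant form on $B_K$. This is $a\,\eta_G\otimes C$ for some $a\in K$. By Step~II it is regular and non-degenerate at the generic point of $B_0$. Since $m\geq3$, the Cartan matrix $C$ has an entry $-1$, so $a\in R$. The determinant $a^{2n}m^2$ is then not a unit, which is a contradiction.
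\end{proof}

\end{document}
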